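\documentclass[letterpaper,11pt]{article}

\title{Random Tensors of Arbitrary Order over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\codim}{codim}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the asymptotic rank of almost all tensors over a fixed finite
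field, for every order $d \geq 3$ and arbitrary ratios of the sides. It is
the counting bound $n_1 \cdots n_d/(n_1 + \cdots + n_d)$ as soon as three
sides tend to infinity. When all sides are large, this also determines the
maximal rank up to a factor $d/(d-1) + o(1)$.
\end{abstract}

\section{Introduction}

The {\em rank} of a tensor is the least number of product tensors whose sum
is that tensor. In algebraic complexity theory it measures the number of
multiplications in a bilinear algorithm and, for tensors of higher order, the
top fan-in of a set-multilinear circuit of depth three. A tensor of format
$n_1 \times \cdots \times n_d$ has $N = n_1 \cdots n_d$ entries, while a
product tensor is specified by $s = n_1 + \cdots + n_d$ scalars. One therefore
expects most tensors to have rank about $N/s$.

Over the complex numbers this is a statement about secant varieties of Segre
varieties. It goes back to Strassen \cite{Str} and Lickteig \cite{Lic} for
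$d=3$, and higher orders are treated in \cite{AOP}, \cite{BC}. Buczy\'nski and
Micha{\l}ek \cite{BM} recently proved that even the maximal rank of
$n \times n \times n$ tensors is $n^2/3 + O(n^{3/2})$, over the reals and over
algebraically closed fields. These results rest on tangent spaces. The
dimension of a variety, however, says little about its points over a field
that stays fixed while the format grows.

For finite fields, Howell \cite{How} gave the lower bound by counting, and the
upper bound $\lceil 3n^2/4 \rceil$ for $n \times n \times n$ tensors. Further
bounds, and exact values in small formats, are due to Yang \cite{Y1},
\cite{Y2}. Cutting a cubical tensor of order $d$ into tensors of order three
gives an upper bound which exceeds the counting bound $n^{d-1}/d$ by a factor
proportional to $d$. Bhrushundi, Harsha, Hatami, Kopparty and Kumar
\cite{BHHKK} studied sums of random product tensors of any order over $\ff_2$.
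They found nearly optimal bounds on the probability that such a sum vanishes,
but that probability reflects only one of the $d$ factors of each summand.

Our purpose is to show that, over every finite field and in every order
$d \geq 3$, almost all tensors have rank $(1+o(1))\,N/s$. The only hypothesis
is that the third longest side tends to infinity. We deduce this from a
statement about entropy: in a sum of random product tensors, every summand
contributes nearly all of its entropy, until the sum has nearly the entropy of
a uniform tensor. For matrices both statements are false.

Here is an outline of the argument. Section 2 states the two theorems and sets
up an induction on the number of factors that are hidden from an observer. In
Section 3 we show that the span of random product tensors meets all translates
of a well spread set in few points. This is a list decoding property, and its
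proof adapts the union bound of Zyablov and Pinsker \cite{ZP}.

The central step is taken in Section 4. It compares the effect of adding slices
to a tensor with the effect of adding summands. In Section 5 the comparison
becomes a linear differential inequality, whose characteristic curves include
the curve on which the parameter count is tight. Integrating it proves the
entropy theorem.

Section 6 passes from entropy to rank by means of a Gaussian concentration
inequality. There we also prove that the maximal rank is at most
$(1+o(1))\,N/(s - \min_j n_j)$ when all sides are large. This is sharp if the
shortest side is negligible compared to the longest. For cubical formats it
places the leading coefficient of the maximal rank between $1/d$ and
$1/(d-1)$, and we do not close that gap. The Appendix collects the entropy
inequalities that we need.

Several of our tools come from outside tensor geometry. We use the sumset
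calculus for entropy of Ruzsa \cite{Ruz} and Tao \cite{Tao}, in the form
presented in \cite{GGMT}. Comparing a code with slightly longer members of its
family is an idea of Reeves and Pfister \cite{RP} for Reed--Muller codes, and
Abbe, Sandon, Shashkov and Viazovska \cite{ASSV} applied sumset entropies to
those codes. No structure theorem of Freiman--Ruzsa type is needed here.

\section{Tensors, Rank and Entropy}

We fix a finite field $\ff = \ff_q$ and an integer $d \geq 3$. Logarithms,
entropies $H$ and mutual informations $I$ are taken to base $q$. A
\emph{format} is a vector $n = (n_1,\ldots,n_d)$ of positive integers, its
\emph{sides}, and $N$ and $s$ denote their product and their sum. At most
$q^{rs}$ tensors in $\ff^{n_1} \otimes \cdots \otimes \ff^{n_d}$ have rank
$\leq r$. Hence the maximal rank is at least $N/s$, and a uniformly random
tensor $T$ satisfies
\begin{equation}
\label{counting}
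\Pr\bigl[\, \rank(T) \leq N/s - 1 \,\bigr] \quad \leq \quad q^{-s}.
\end{equation}
Our main result, proved in Section 6, says that this bound is asymptotically
attained.

\begin{thm}
\label{main}
Let $T$ be a uniformly random tensor of format
$n_1 \geq n_2 \geq \cdots \geq n_d$ over $\ff$. If $n_3 \to \infty$ then
$\,\ee \rank(T) = (1+o(1))\,N/s$. Moreover, for every $\varepsilon > 0$ there
is $c > 0$ such that, for all formats with $n_3$ sufficiently large,
$$ \Pr\Bigl[\, \Bigl| \rank(T) - \frac{N}{s} \Bigr| > \varepsilon\, \frac{N}{s}
\,\Bigr] \quad \leq \quad 2 \exp( - c\, n_2^2\, n_3 \cdots n_d ). $$
\end{thm}

Except in Theorem \ref{main} and its proof, the symbol $o(\cdot)$ refers to
the limit in which {\em all} sides tend to infinity. It is uniform in the
ratios of the sides, and in all other data that have not been declared fixed.

A \emph{random product tensor} is a tensor product of independent uniformly
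random vectors, which are allowed to be zero. We study the sum
$$ Z \quad = \quad \sum_{i=1}^r x_i^1 \otimes x_i^2 \otimes \cdots \otimes x_i^d $$
of $r$ independent random product tensors. Let $J$ be a nonempty subset of
$[d] = \{1,\ldots,d\}$, and put $s_J = \sum_{j \in J} n_j$ and
$x_i^J = (x_i^j)_{j \in J}$. We regard the vectors in the directions of $J$ as
hidden. The list of all other vectors $x_i^j$, with $i \in [r]$ and
$j \notin J$, is denoted by $Y$. Clearly
$H(Z \mid Y) \leq \min(r s_J, N)$. The case of interest is $J = [d]$, where
$Y$ is empty, and the other cases serve the induction.

\begin{thm}
\label{entropy}
For every nonempty $J \subseteq [d]$ we have, uniformly in $r$,
$$ H(Z \mid Y) \quad = \quad \min(r s_J, N) \, - \, o(N). $$
\end{thm}

\begin{ex}
Consider $n \times n$ matrices. At most $4q^{r(2n-r)}$ of them have rank
$\leq r$. For $r = n/2$ the entropy of $Z$ is thus at most $3n^2/4 + O(1)$,
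although $rs = N$. Likewise, a random matrix has rank close to $n$, which is
twice the counting bound. So Theorem \ref{entropy} fails for $d=2$, and the
hypothesis on $n_3$ cannot be dropped from Theorem \ref{main}.

Next consider cubical tensors of side $n$ and order $d \geq 3$. All the
vectors $x_i^1$ vanish with probability $q^{-rn}$. Hence two independent
copies of $Z$ agree with probability at least $q^{-2rn}$. The collision
probability can therefore certify an entropy of at most $2n$ per summand,
whereas Theorem \ref{entropy} gives $dn$. \qed
\end{ex}

The proof of Theorem \ref{entropy} will be completed in Section 5. With $J$
fixed, we define the \emph{deficiency} and its increments in the two kinds of
variables,
$$ D(n,r) \, = \, N - H(Z \mid Y), $$
$$ u_j(n,r) \, = \, D(n + e_j, r) - D(n,r), \qquad
\delta(n,r) \, = \, D(n,r-1) - D(n,r). $$
Here $j \in J$, and $e_j$ is the $j$-th unit vector. We also set
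$$ \iota_j(n,r) \quad = \quad I\bigl( x_1^{J \setminus \{j\}} ; Z \mid Y \bigr). $$

\begin{prop}
\label{basic}
Let $n \leq n'$ be formats which agree outside $J$, with $N$ and $N'$ entries.

(a) We have $\,0 \leq D(n',r) - D(n,r) \leq N' - N\,$ and
$$ D(n',r) - D(n,r) \quad \leq \quad \sum_{j \in J} (n'_j - n_j)\, u_j(n',r). $$

(b) We have $\,\delta(n,r) = I(x_1^J ; Z \mid Y) \in [0, s_J]$. Both $\delta$
and $\iota_j$ are nonincreasing in $r$, and
$\iota_j(n,r) \leq \iota_j(n',r)$.

(c) We have $\,\sum_{j \in J} \iota_j(n,r) \leq (|J|-1)\, \delta(n,r)$.
\end{prop}

\begin{proof}
We realize the tensor of format $n$ as a corner of the tensor of format $n'$,
and we reveal the remaining entries one at a time. Each of them increases the
deficiency by one minus its conditional entropy, which is a number in $[0,1]$.
In particular, $u_j(n,r)$ is a sum of such terms over the entries of one new
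slice. If $n$ is enlarged then this sum acquires new terms, and its old terms
are conditioned on more. Hence $u_j$ is nondecreasing in $n$, and (a) follows
by adding one slice at a time.

Conditioning on $x_1^J$ and $Y$ removes the first summand from $Z$. This gives
the formula for $\delta$. The monotonicity statements in (b) are instances of
the data processing inequality. For (c) we subtract Han's inequality
$$ (|J|-1)\, H(x_1^J \mid Z,Y) \quad \leq \quad
\sum_{j \in J} H( x_1^{J \setminus \{j\}} \mid Z,Y) $$
from the identity $\,(|J|-1)\, s_J = \sum_{j \in J} (s_J - n_j)$.
\end{proof}

We close this section with three facts about random product tensors. The first
is a qualitative version of a lemma in \cite{BHHKK}, and we use the echelon
form as they do.

\begin{prop}
\label{products}
Let $y, y_1, y_2, \ldots$ be independent random product tensors in a tensor
space $M$ of fixed order and of dimension $m$. Fix $\zeta \in (0,1)$.

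(a) If $\,U \subset M$ has codimension $\geq \zeta m$ then
$\Pr[y \in U] = o(1)$.

(b) We have $\,\ee \dim \spn(y_1,\ldots,y_r) \geq \min(r,m) - o(m)$.

(c) If the order of $M$ is at least two then there is a positive integer
$t_0 = o(m)$ such that $\,\Pr[y_1 + \cdots + y_{t_0} = v] \leq q^{-m+o(m)}\,$
for all $v \in M$.
\end{prop}

\begin{proof}
Part (a) is clear in order one. Otherwise write $M = \ff^{p} \otimes M'$ and
$y = x \otimes z$, with $m' = \dim M'$. Let $U_i \subseteq M'$ consist of the
$i$-th slices of those elements of $U$ whose first $i-1$ slices vanish. Then
$\sum_i \codim U_i = \codim U$, so at least $\zeta p/2$ indices satisfy
$\codim U_i \geq \zeta m'/2$. By induction on the order and Markov's
inequality, with probability $1-o(1)$ we have $z \notin U_i$ for at least half
of these indices. Fix such a $z$. The vectors $x$ with $x \otimes z \in U$
form a subspace, and the first nonzero coordinate of such a vector can occur
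only at an index $i$ with $z \in U_i$. Hence this subspace has codimension at
least $\zeta p/4$, which proves (a).

For (b) we may assume $r \leq m$. Let $b$ count the indices $i$ for which
$\spn(y_1,\ldots,y_{i-1})$ contains $y_i$ and has codimension $\geq \zeta m$.
Then $\ee\, b = o(m)$ by (a), and the final span has dimension at least
$r - b - \zeta m$. Since $\zeta$ is arbitrary, (b) follows.

For (c) put $t = \lceil \zeta m \rceil$ and $y_i = x_i \otimes z_i$. Given the
$z_i$, the sum $y_1 + \cdots + y_t$ is uniform on
$\ff^p \otimes \spn(z_1,\ldots,z_t)$. Suppose that this span has codimension
$\geq \zeta m'$ in $M'$. For large $p$, at least $t - m' \geq t/2$ of the
$z_i$ lie in the span of their predecessors. By (a), this event has
probability at most $2^t \cdot o(1)^{t/2}$, which is eventually less than
$q^{-m}$. Thus no value of the sum has probability above $2q^{-(1-\zeta)m}$.
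We obtain (c) by letting $\zeta$ tend to zero sufficiently slowly.
\end{proof}

\begin{cor}
\label{base}
Theorem \ref{entropy} holds when $|J| = 1$.
\end{cor}

\begin{proof}
Let $J = \{1\}$ and $y_i = x_i^2 \otimes \cdots \otimes x_i^d$. Given $Y$, the
tensor $Z$ is uniform on $\ff^{n_1} \otimes \spn(y_1,\ldots,y_r)$. Now apply
Proposition \ref{products} (b).
\end{proof}

\section{Cosets of a Random Span}

In this section $M$ is a tensor space of order $d-1$ and dimension $m$, and
$y_1,\ldots,y_r$ are independent random product tensors in $M$. Their span $U$
is the image of the random linear map
$$ \pi : \ff^r \rightarrow M \, , \quad
(c_1,\ldots,c_r) \, \mapsto \, c_1 y_1 + \cdots + c_r y_r . $$
A \emph{code} is a subspace of $\ff^r$, its elements are \emph{words}, and its
\emph{minimum weight} is the least number of nonzero coordinates in a nonzero
word. On a code of bounded dimension and large minimum weight, $\pi$ behaves
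like a uniformly random linear map. Let $t_0$ be as in Proposition
\ref{products} (c).

\begin{prop}
\label{flat}
Fix $e$. If $\,\cC$ is a code of dimension $e$ and minimum weight at least
$q^e t_0$, then every linear map $\varphi : \cC \rightarrow M$ satisfies
$$ \Pr\bigl[\, \pi|_{\cC} = \varphi \,\bigr] \quad \leq \quad q^{-em + o(m)} . $$
\end{prop}

\begin{proof}
We have $\pi|_{\cC} = \sum_i g_i \otimes y_i$, where $g_i \in \cC^*$ is the
$i$-th coordinate function. The elements of $\cC^*$ which occur at least $t_0$
times among the $g_i$ span $\cC^*$, because a word annihilated by all of them
has weight less than $q^e t_0$. Choose a basis among these elements, choose
$t_0$ occurrences of each basis element, and condition on all other $y_i$. The
equation $\pi|_{\cC} = \varphi$ then prescribes the values of $e$ independent
sums of $t_0$ random product tensors.
\end{proof}

We identify a block of $K$ slices with an element of $\Hom(\ff^K,M)$. The next
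result controls all cosets of $\Hom(\ff^K,U)$ at once. This matters because
the coset that arises in Section 4 depends on $U$.

\begin{thm}
\label{list}
Fix $\eta \in (0,1)$ and a positive integer $K$, and let
$\,0 \leq \tau \leq (1-\eta) m - r$. Let $\cW \subseteq \Hom(\ff^K,M)$ be a
deterministic set such that, for every subspace $A \subseteq \ff^K$ and every
$\varphi \in \Hom(A,M)$,
\begin{equation}
\label{spread}
\# \{\, w \in \cW \,:\, w|_A = \varphi \,\} \quad \leq \quad
q^{(K - \dim A)\tau \,+\, \eta^2 K m}.
\end{equation}
Then, with probability $1 - o(1)$, every coset of $\,\Hom(\ff^K,U)$ contains
at most $q^{3 \eta K m}$ elements of $\cW$.
\end{thm}

\begin{proof}
Put $L = \lceil 3/\eta^2 \rceil$, $\,t_1 = q^{LK} t_0$ and $t_2 = LK t_1$.
Since $t_2 = o(m)$ and $r \leq m$, there are only $q^{o(m)}$ words of weight
at most $t_2$. Suppose that some coset meets $\cW$ in a set $\cL$ with more
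than $q^{3\eta Km}$ elements. We first extract a certificate for this event,
and then we bound the probability that a certificate exists.

Fix $w_0 \in \cL$. For each $w \in \cL$ choose a linear map
$c_w : \ff^K \rightarrow \ff^r$ with $\pi \circ c_w = w - w_0$. Starting from
zero, we build a code of minimum weight $\geq t_2$ in $L$ rounds. In each
round we select one $w \in \cL$, and we inspect the words
$c_w(e_1), \ldots, c_w(e_K)$ in order. A word is adjoined as a new generator
if its Hamming distance from the current code is at least $t_2$. This keeps
the minimum weight $\geq t_2$.

We claim that in each round some choice of $w$ adjoins at least $2\eta K$
words. Indeed, $w$ is determined by the following data:
\begin{itemize}
\item the set of indices $i$ for which $c_w(e_i)$ is adjoined;
\item the value $w(e_i) \in M$ for each of these indices;
\item for each other index, a word of weight $< t_2$ by which $c_w(e_i)$
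differs from an element of the current code, and the at most $LK$ coefficients
of that element in the current generators.
\end{itemize}
Hence at most $q^{2\eta Km + o(m)} < |\cL|$ elements adjoin fewer than
$2 \eta K$ words, and the claim follows. Let $w_1,\ldots,w_L$ be the elements
selected, and put $c_l = c_{w_l}$. The code
$\cC = \im c_1 + \cdots + \im c_L$ has a subcode of dimension $\geq 2\eta KL$
and minimum weight $\geq t_2$.

We now delete a set $P$ of coordinates. As long as the projection of $\cC$ to
the coordinates outside $P$ contains a nonzero word of weight $< t_1$, we add
the support of that word to $P$. Each step lowers the dimension of the
projection, so the process ends with $|P| < t_2$. Write $\bar c_l$ and
$\bar \cC$ for the final projections. The subcode found above projects
injectively. Thus $\bar \cC$ has minimum weight $\geq t_1$, and its dimension
$e$ satisfies $\,2\eta KL \leq e \leq KL$. Our certificate consists of
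$P, c_1,\ldots,c_L$ with these properties, together with
$w_0,\ldots,w_L \in \cW$ such that
\begin{equation}
\label{certificate}
\pi \circ c_l \,\, = \,\, w_l - w_0 \qquad \hbox{for } l = 1,\ldots,L.
\end{equation}

Fix $e$. There are $q^{o(m)}$ choices for $P$ and for the coordinates of the
$c_l$ in $P$. There are at most $q^{e(r + KL)}$ choices for the linear map
$(\bar c_1,\ldots,\bar c_L)$ of rank $e$. Fix all of these, and condition on
the $y_i$ with $i \in P$. Let
$$ A_l \quad = \quad \{\, a \in \ff^K \,:\,
\bar c_l(a) \in \im \bar c_1 + \cdots + \im \bar c_{l-1} \,\} . $$
The codimensions of $A_1,\ldots,A_L$ add up to $e$. If $a \in A_l$ then some
word of the form $c_l(a) - \sum_{i<l} c_i(a_i)$ is supported in $P$, so its
image under $\pi$ is known. Therefore (\ref{certificate}) determines
$w_l|_{A_l}$ from $w_0,\ldots,w_{l-1}$. By (\ref{spread}), the number of
candidates for $(w_0,\ldots,w_L)$ is at most
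$$ q^{K\tau \,+\, e \tau \,+\, (L+1)\eta^2 Km}. $$
For each candidate, (\ref{certificate}) prescribes the value of
$\sum_{i \notin P} v_i y_i$ for all $v \in \bar\cC$. This has probability at
most $q^{-em+o(m)}$ by Proposition \ref{flat}. The logarithm of the
probability that there is a certificate with the given $e$ is thus at most
\begin{eqnarray*}
& & K\tau + (L+1)\eta^2 Km - e\,(m - r - \tau) + o(m) \\
& \leq & Km\, \bigl( 1 + (L+1)\eta^2 - 2L\eta^2 \bigr) + o(m)
\quad \leq \quad -Km + o(m).
\end{eqnarray*}
Summing over the at most $KL$ values of $e$ completes the proof.
\end{proof}

\section{Adding Slices and Adding Summands}

A new slice of $Z$ raises the deficiency, and a new summand lowers it. The
following theorem bounds the first effect in terms of the second.

\begin{thm}
\label{slices}
Let $\ell = |J| \geq 2$, and assume that Theorem \ref{entropy} holds for
subsets of size $\ell - 1$. For every $\gamma \in (0,1)$ there is an integer
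$C$ with the following property. If all sides of $n$ are at least $C$ and
$\,r s_J \geq N$, then
$$ \sum_{j \in J} n_j\, u_j(n,r) \quad \leq \quad
(\ell - 1)\, r \, \delta(n^+, r^-) \, + \, \gamma N, $$
where $\,n^+ = n + C \sum_{j \in J} e_j\,$ and
$\,r^- = \lceil (1-\gamma) r \rceil$.
\end{thm}

\begin{proof}
Put $\eta = \gamma/(15 d)$. By Proposition \ref{basic} (c), it suffices to
prove that each $j \in J$ satisfies
\begin{equation}
\label{goal}
n_j \, u_j(n,r) \quad \leq \quad r\, \iota_j(n^+,r^-) \, + \, 15 \eta N .
\end{equation}
After relabeling we have $j = 1$. We abbreviate
$$ J' = J \setminus \{1\}, \quad s' = s_{J'}, \quad
M = \ff^{n_2} \otimes \cdots \otimes \ff^{n_d}, \quad m = \dim M, \quad
u = u_1(n,r). $$
Let $y_i = x_i^2 \otimes \cdots \otimes x_i^d$, let $y = (y_1,\ldots,y_r)$,
and let $U$ be the span of the $y_i$. Since $d \geq 3$, we have $s' = o(m)$.

Given $y$, a new slice in direction $1$ is uniform on $U$ and independent of
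$(Z,Y)$. Hence $u \leq m - \ee \dim U$. If $r \geq (1-\eta)m$ then
(\ref{goal}) follows from Proposition \ref{products} (b). We may therefore
assume that
$$ \tau \quad := \quad (1-\eta)\, m - r \quad > \quad 0 . $$
Fix an integer $K$ such that the error in Theorem \ref{entropy} for $J'$ is at
most $\eta^2/2$ times the number of entries, in every format whose sides are
all at least $K$. Put $k = \lfloor K \tau/s' \rfloor$. The hypothesis
$r(n_1 + s') \geq n_1 m$ gives
\begin{equation}
\label{ksmall}
\frac{k}{K} \quad \leq \quad \frac{m-r}{s'} \quad \leq \quad \frac{r}{n_1}.
\end{equation}
In particular $k = o(r)$, and so $k = o(m)$. Let $\beta = (\beta_1,\ldots,\beta_k)$
be independent uniformly random linear forms on $\ff^K$, independent of
everything else, and define
$$ w \quad = \quad \sum_{i=1}^k \beta_i \otimes y_i \quad \in \quad \Hom(\ff^K,U). $$
We shall add $w$ to a block of slices which comes from a second decomposition
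of the observed tensor. The inequality (\ref{goal}) results from estimating
the entropy of this sum in two ways.

\vskip .2cm \noindent {\sl Choosing the observation: }
We extend each vector $x_i^1$ by further independent uniform coordinates, in
groups of $K$. This produces blocks of new slices
$B_1, B_2, \ldots \in \Hom(\ff^K,M)$. Given $(y,Z,Y)$, they are independent
and uniform on $\Hom(\ff^K,U)$. The numbers
$g_t = H(B_{t+1} \mid Z,Y,B_1,\ldots,B_t)$ satisfy
$$ K(m-u) \,\, \geq \,\, g_0 \,\, \geq \,\, g_1 \,\, \geq \,\, \cdots
\,\, \geq \,\, 0 . $$
Hence there is an index $t \leq 1/\eta$ for which $\kappa = g_t - g_{t+1}$ is
at most $\eta K m$. We write
$$ \cE = (Z,Y,B_1,\ldots,B_t), \quad B = B_{t+1}, \quad \cF = (\cE,B), \quad
S = B_{t+2}, \quad g = g_{t+1}. $$
Thus $\cF$ consists of $Y$ and the sum of our $r$ product tensors in the
format $n + (t+1)K e_1$. We take $C \geq (1/\eta + 1) K$. Let $(y',S')$ and
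$(y'',S'')$ be copies of $(y,S)$ such that the three pairs are independent and
identically distributed given $\cF$. The forms $\beta$ are independent of
these copies as well. Let $U'$ be the span of $y'$.

\vskip .2cm \noindent {\sl The upper bound: }
We follow the proof of the entropic Balog--Szemer\'edi--Gowers lemma
\cite{Tao}, \cite{GGMT}. Each of $S$, $S'$, $S-B$ and $S'-B$ has entropy $g_t$
given $\cE$. The sum $S + S' - B$ is a function of the pair $(S, S'-B)$, and
also of the pair $(S', S-B)$. These two pairs together are equivalent to
$(B,S,S')$, whose entropy given $\cE$ is $g_t + 2g$. Submodularity
(\ref{submod}) yields
$$ H(S+S' \mid \cF) \,\, \leq \,\, H(S+S'-B \mid \cE) \,\, \leq \,\,
4 g_t - (g_t + 2g) \,\, = \,\, g + 3 \kappa . $$
By (\ref{kv}), this implies $\,H(S+S'+S'' \mid \cF) \leq g + 6\kappa$.

Now condition on $(\cF,\beta)$. The variables $S$, $-S$ and $S+w$ have the
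same distribution, because each is uniform on $\Hom(\ff^K,U)$ once $y$ is also
given. We apply the triangle inequality (\ref{ruzsa}) with $X_1 = S' + S + w$,
$X_2 = S$ and $X_3 = S''$. Here $X_1 - X_3$ is a sum of three independent
copies of $S$, and $X_3 - X_2$ is a sum of two. We conclude that
\begin{equation}
\label{upper}
H(S' + w \mid \cF,\beta) \quad \leq \quad g + 9 \kappa
\quad \leq \quad K(m-u) + 9 \eta K m .
\end{equation}

\vskip .2cm \noindent {\sl The entropy of $w$: }
The tensor $w$ is a sum of $k$ random product tensors of format
$(K,n_2,\ldots,n_d)$. Conditioning on $(\beta,Y)$ leaves exactly the
directions in $J'$ hidden. Since $K\tau - s' \leq ks' \leq Km$, our choice of
$K$ gives
\begin{equation}
\label{went}
H(w \mid \beta,Y) \quad \geq \quad K\tau - \eta^2 K m/2 - o(m).
\end{equation}
The observation $\cF$ removes only a controlled part of this entropy. As the
summands are independent, the chain rule gives
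$$ I(w ; \cF \mid \beta,Y) \,\, \leq \,\,
I( x_1^{J'},\ldots,x_k^{J'} ; \cF \mid Y) \,\, \leq \,\,
\sum_{i=1}^k I( x_i^{J'} ; \cF \mid Y, x_1^J,\ldots,x_{i-1}^J ), $$
where the vectors $x_i^1$ are understood to be extended. The $i$-th term
equals $\iota_1(n + (t+1)Ke_1,\, r-i+1)$. For large $C$ it is at most
$\iota := \iota_1(n^+,r^-)$, by (\ref{ksmall}) and Proposition \ref{basic}
(b). Therefore
\begin{equation}
\label{wcond}
H(w \mid \cF,\beta) \quad \geq \quad K\tau - \eta K m - k \iota - o(m).
\end{equation}

\vskip .2cm \noindent {\sl Recovering $w$ from its coset: }
Let $A \subseteq \ff^K$ be a subspace of dimension $a$. The number
$H(w|_A \mid \beta,Y)$ depends only on $a$, since the distribution of $\beta$
is invariant under ${\rm GL}_K(\ff)$. By submodularity it is a concave
function of $a$. So (\ref{went}) implies
$$ H(w|_A \mid \beta,Y) \quad \geq \quad a \tau - \eta^2 Km/2 - o(m). $$
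Let $p_A$ be the probability mass function of $w|_A$ given $(\beta,Y)$. By
Proposition \ref{variance} in the Appendix, the variance of
$\,-\log p_A(w|_A)\,$ is $O(k s'^2) = O(K m s')$. This is $o(m^2)$, and it is
here that the argument would break down for matrices. Let $\cW$ be the set of
values $v$ which $w$ can take given $(\beta,Y)$ and which satisfy
$$ p_A(v|_A) \quad \leq \quad q^{-\tau \dim A \,+\, \eta^2 Km}
\qquad \hbox{for all subspaces } A \subseteq \ff^K . $$
The number of subspaces $A$ is fixed, so Chebyshev's inequality shows that
$w \in \cW$ with probability $1 - o(1)$. Every possible value of $w$ has
conditional probability at least $q^{-ks'} \geq q^{-K\tau}$. Hence $\cW$
satisfies (\ref{spread}).

The set $\cW$ depends only on $\beta$ and on the part of $Y$ which belongs to
the first $k$ summands. The triple $(y',Y,\beta)$ has the same distribution as
$(y,Y,\beta)$. Thus $y'_{k+1},\ldots,y'_r$ are independent random product
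tensors, and they are independent of $\cW$. We apply Theorem \ref{list} to
their span, which has codimension at most $k$ in $U'$. With probability
$1-o(1)$, every coset of $\Hom(\ff^K,U')$ contains at most
$q^{3\eta Km + Kk}$ elements of $\cW$. Let $\bar w$ denote the class of $w$
modulo $\Hom(\ff^K,U')$. Outside an event of probability $o(1)$, the data
$(\bar w,\beta,Y,y')$ confine $w$ to a set of that size. Since $w$ takes at
most $q^{Km}$ values in any case, we get
\begin{equation}
\label{recover}
H(w \mid \bar w, \beta, Y, y') \quad \leq \quad 3 \eta K m + o(m).
\end{equation}

\vskip .2cm \noindent {\sl The lower bound: }
Given $(\cF,\beta,y')$, the block $S'$ is uniform on $\Hom(\ff^K,U')$ and
independent of $w$. Also, $w$ is independent of $y'$ given $(\cF,\beta)$.
Using Proposition \ref{products} (b), (\ref{wcond}), (\ref{recover}) and
$r + \tau = (1-\eta)m$, we find
\begin{eqnarray*}
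H(S'+w \mid \cF,\beta)
& \geq & K \, \ee \dim U' \, + \, H(\bar w \mid \cF,\beta,y') \\
& \geq & K r + H(w \mid \cF,\beta) - H(w \mid \bar w,\beta,Y,y') - o(m) \\
& \geq & K m - 5 \eta K m - k \iota - o(m).
\end{eqnarray*}
Comparison with (\ref{upper}) gives $\,u \leq (k/K)\,\iota + 14 \eta m + o(m)$.
We multiply by $n_1$ and use (\ref{ksmall}). This proves (\ref{goal}) when $C$
is large enough.
\end{proof}

\section{The Scaling Limit}

If the $\ell$ sides in $J$ are multiplied by $t$, then the counting threshold
$N/s_J$ is multiplied by $t^{\ell-1}$. The same number $\ell - 1$ appears in
Theorem \ref{slices}, where it came from Han's inequality. This agreement is
what makes the final constant sharp.

\vskip .2cm

\noindent {\sl Proof of Theorem \ref{entropy}:}
We use induction on $\ell = |J|$. Corollary \ref{base} settles $\ell = 1$, so
let $\ell \geq 2$ and put $R = N/s_J$. Note that $R \to \infty$. By
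Proposition \ref{basic} (b), the entropy $H(Z \mid Y)$ is a nondecreasing
concave function of $r$ which vanishes at $r=0$. It therefore suffices to show
that $D(n,\lceil R \rceil) = o(N)$.

Suppose that $D(n,\lceil R \rceil) \geq cN$, with $c > 0$, along a sequence of
formats whose sides all tend to infinity. Let $n[t]$ be the format obtained by
replacing $n_j$ with $\lceil t n_j \rceil$ for all $j \in J$, and define
$$ f_n(t,\rho) \quad = \quad \frac{1}{N}\, D\bigl(n[t], \lceil \rho R \rceil\bigr)
\qquad \hbox{for } \, 0 < t \leq 2 \, \hbox{ and } \, \rho \geq 0 . $$
Proposition \ref{basic} shows that $\,0 \leq f_n(t,\rho) \leq t^\ell + o(1)\,$
and
$$ |f_n(t,\rho) - f_n(t',\rho')| \quad \leq \quad
|t^\ell - t'^\ell| + 2\, |\rho - \rho'| + o(1). $$
We pass to a subsequence which converges at all rational points, and hence
everywhere. The limit $f$ is a Lipschitz function with
$0 \leq f(t,\rho) \leq t^\ell$ and $f(1,1) \geq c$.

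Fix $0 < t' < t < 2$, $\,\rho > t^{\ell-1}$, $\,\gamma \in (0,1)$ and
$0 < \sigma < (1-\gamma)\rho$. Far along the sequence, Theorem \ref{slices}
applies to the format $n[t]$ and to $r = \lceil \rho R \rceil$. By Proposition
\ref{basic} (a), its left hand side satisfies
$$ \frac{1}{N} \sum_{j \in J} n[t]_j\, u_j(n[t],r) \quad \geq \quad
t \cdot \frac{f(t,\rho) - f(t',\rho)}{t - t'} \, - \, o(1). $$
For the right hand side we use that $\delta$ is nonincreasing in $r$:
$$ \delta(n[t]^+,r^-) \quad \leq \quad
\frac{D(n[t]^+, \lceil \sigma R \rceil) - D(n[t]^+, r^-)}
{r^- - \lceil \sigma R \rceil}. $$
Replacing $n[t]^+$ by $n[t]$ changes the deficiency by $o(N)$. We divide the
inequality of Theorem \ref{slices} by $N$, pass to the limit, and then let
$\gamma$ tend to zero. The result, valid for all $0 < \sigma < \rho$, is
$$ t \cdot \frac{f(t,\rho) - f(t',\rho)}{t - t'} \quad \leq \quad
(\ell-1)\, \rho \cdot \frac{f(t,\sigma) - f(t,\rho)}{\rho - \sigma}. $$
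By Rademacher's theorem, $f$ is differentiable almost everywhere. Hence
\begin{equation}
\label{pde}
t\, \frac{\partial f}{\partial t} \, + \,
(\ell-1)\, \rho\, \frac{\partial f}{\partial \rho} \quad \leq \quad 0
\qquad \hbox{almost everywhere on } \{ \rho > t^{\ell-1} \}.
\end{equation}
It follows from (\ref{pde}) and Fubini's theorem that, for almost every
$\lambda > 1$, the Lipschitz function $t \mapsto f(t, \lambda t^{\ell-1})$ has
nonpositive derivative almost everywhere. This function is nonnegative, and it
tends to zero with $t$. So it vanishes identically. In particular
$f(1,\lambda) = 0$ for almost all $\lambda > 1$. By continuity $f(1,1) = 0$,
which is a contradiction.
\qed

\vskip .2cm

Below the counting threshold, a random sum can hardly be shortened.

\begin{cor}
If $\,r \leq N/s$ then the sum $Z$ of $r$ random product tensors satisfies
$\,\ee \rank(Z) = r - o(N/s)$.
\end{cor}

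\begin{proof}
We can describe $Z$ by its rank and a shortest decomposition. This gives
$H(Z) \leq \log(r+1) + s \cdot \ee \rank(Z)$. Now apply Theorem \ref{entropy}
with $J = [d]$.
\end{proof}

\section{Concentration and Maximal Rank}

Theorem \ref{entropy} shows that the tensors of rank at most
$\lceil N/s \rceil$ have density $q^{-o(N)}$. Such a set can still be a tiny
part of the whole space. To prove that almost every tensor is close to it, we
need an isoperimetric inequality for the \emph{rank distance}
$\rank(X-X')$ between matrices. We obtain it by the classical device of
applying a polynomial to the adjacency operator; see \cite{DH}.

\begin{prop}
\label{iso}
Let $A$ and $B$ be sets of $n_1 \times n_2$ matrices over $\ff$, of densities
$\mu(A)$ and $\mu(B)$. If their rank distance exceeds the integer $k \geq 0$
then $\,\mu(A)\, \mu(B) \leq 16\, q^{-k(k+1)}$.
\end{prop}

\begin{proof}
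Let $\Gamma$ be the Markov operator which adds a random product $x \otimes z$.
The additive characters form an orthonormal eigenbasis. The character given by
a matrix of rank $i$ has eigenvalue $q^{-i}$. Consider the polynomial
$$ Q(\lambda) \quad = \quad \prod_{i=1}^k \frac{\lambda - q^{-i}}{1 - q^{-i}} . $$
Then $Q(1) = 1$, and $|Q(q^{-i})| \leq 4 q^{-k(k+1)/2}$ for all $i \geq 1$,
because $\prod_{i \geq 1} (1-q^{-i}) > 1/4$. Since $Q$ has degree $k$, we have
$\langle {\bf 1}_A, Q(\Gamma) {\bf 1}_B \rangle = 0$. We separate the trivial
character and apply the Cauchy--Schwarz inequality to the others. This gives
$\,\mu(A)\mu(B) \leq 4 q^{-k(k+1)/2} \sqrt{\mu(A)\mu(B)}$.
\end{proof}

\begin{thm}
\label{conc}
There is an absolute constant $c_0 > 0$ such that a uniformly random tensor
$T$ of any format satisfies, for all $x \geq 0$,
$$ \Pr\bigl[\, |\rank(T) - \ee \rank(T)| \geq x \,\bigr] \quad \leq \quad
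2 \exp\Bigl( - \frac{c_0\, x^2}{n_3 \cdots n_d} \Bigr). $$
\end{thm}

\begin{proof}
Let $g$ be a real function on $n_1 \times n_2$ matrices which is $1$-Lipschitz
for the rank distance. Proposition \ref{iso} with $k = \lfloor x \rfloor$
shows that $g$ differs from its median by more than $x$ with probability at
most $64 \cdot 2^{-x^2/2}$. By the standard equivalence between Gaussian tails
and bounds on exponential moments \cite[\S 2.3]{BLM}, there is an absolute
constant $C_0$ such that $\,\ee \exp(\lambda (g - \ee g)) \leq \exp(C_0 \lambda^2)\,$
for all real $\lambda$.

The tensor $T$ consists of $p = n_3 \cdots n_d$ independent uniform matrices,
and its rank is $1$-Lipschitz in each of them. We reveal the matrices one at a
time. Given the earlier matrices, each martingale difference is a
$1$-Lipschitz function of the current matrix with mean zero. Hence
$\,\ee \exp(\lambda(\rank(T) - \ee \rank(T))) \leq \exp(C_0\, p \lambda^2)$,
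and Markov's inequality gives the assertion with $c_0 = 1/(4C_0)$.
\end{proof}

\noindent {\sl Proof of Theorem \ref{main}:}
Put $R = N/s$ and $p = n_3 \cdots n_d$. Since $s \leq d n_1$, we have
$R \geq n_2\, p/d$. The bound $\ee \rank(T) \geq (1-o(1))R$ follows from
(\ref{counting}).

For the upper bound, suppose first that all sides tend to infinity. By Theorem
\ref{entropy} there is $\theta = o(1)$, with $\theta \geq 1/N$, such that
$\,\Pr[\rank(T) \leq \lceil R \rceil] \geq q^{-\theta N}$. Theorem \ref{conc}
implies
$$ \ee \rank(T) - \lceil R \rceil \quad \leq \quad
O\bigl(\sqrt{\theta N p}\,\bigr) \quad = \quad
O\bigl( \sqrt{\theta\, n_1/n_2}\, \bigr) \cdot R . $$
This is $o(R)$ when $n_1/n_2 \leq \theta^{-1/2}$. In the opposite case
$s = (1+o(1))\,n_1$, and every tensor has rank at most
$N/n_1 = (1+o(1))R$.

Now suppose only that $n_3 \to \infty$. Every sequence of such formats has a
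subsequence along which $n_1,\ldots,n_e$ tend to infinity and
$n_{e+1},\ldots,n_d$ are constant, for some $e \geq 3$. We cut $T$ into
$n_{e+1} \cdots n_d$ uniformly random tensors of order $e$. The case already
treated gives
$$ \ee \rank(T) \quad \leq \quad (1+o(1))\, \frac{N}{n_1 + \cdots + n_e}
\quad = \quad (1+o(1))\, R . $$
Finally, the probability estimate is Theorem \ref{conc} with
$x = \varepsilon R/2 \geq \varepsilon n_2\, p/(2d)$.
\qed

\vskip .2cm

A bound for the average yields a bound for the maximum, by random
self-reduction. The price is the contribution of the shortest side.

\begin{cor}
\label{max}
Let $n_1 \geq \cdots \geq n_d$ and $n_d \to \infty$. The maximal rank
$R_{\max}$ of a tensor of format $n$ over $\ff$ satisfies
$$ \frac{N}{n_1 + \cdots + n_d} \quad \leq \quad R_{\max} \quad \leq \quad
(1+o(1))\, \frac{N}{n_1 + \cdots + n_{d-1}} . $$
In particular, $R_{\max} = (1+o(1))\,N/s$ whenever $n_d/n_1 \to 0$.
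\end{cor}

\begin{proof}
Put $b = \lfloor \sqrt{n_d} \rfloor$ and $a = \lceil n_d/b \rceil$. After
padding with zeros, we cut an arbitrary tensor $T$ in the last direction into
blocks $T_1,\ldots,T_a$ of format $(n_1,\ldots,n_{d-1},b)$. Let $W$ be a
uniformly random tensor of that format. The tensor with blocks
$(W,\ldots,W)$ has the same rank as $W$, so
$$ \rank(T) \quad \leq \quad \rank(W) \, + \, \sum_{i=1}^a \rank(T_i - W). $$
Each of the $a+1$ tensors on the right is uniformly random. We take
expectations and apply Theorem \ref{main}. The upper bound follows because
$(a+1)\,b = (1+o(1))\,n_d$.
\end{proof}

\begin{ex}
Consider $n \times n \times n \times n$ tensors over $\ff_2$. All but a
fraction $\exp(-\Omega_\varepsilon(n^4))$ of them have rank between
$(1/4 - \varepsilon)n^3$ and $(1/4+\varepsilon)n^3$. The standard deviation of
the rank is $O(n)$, and no tensor has rank above $(1/3+o(1))n^3$. If the last
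side is replaced by any $b = o(n)$ with $b \to \infty$, then the maximal rank
is $(1/3 + o(1))\,b n^2$. \qed
\end{ex}

Our method describes typical tensors, and it does not exclude rare tensors of
larger rank when all sides are comparable. We expect that they do not exist,
as is the case for three-way tensors over the reals \cite{BM}.

\begin{conj}
Over every finite field, the maximal rank of cubical tensors of side $n$ and
fixed order $d \geq 3$ is $(1+o(1))\,n^{d-1}/d$.
\end{conj}

\bigskip

\subsection*{Appendix: Inequalities for Entropy}

All random variables here take finitely many values. Each of the three
inequalities below remains true after conditioning on a further variable, and
that is how they are used in Section 4. Han's inequality and the Efron--Stein
inequality can be found in \cite{BLM}.

If $V$ is a function of $X_1$ and also a function of $X_2$, then
\emph{submodularity} states that
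\begin{equation}
\label{submod}
H(V) + H(X_1,X_2) \quad \leq \quad H(X_1) + H(X_2).
\end{equation}
For independent $X_1,X_2,X_3$ in an abelian group, data processing gives
$I(X_3; X_1+X_2+X_3) \leq I(X_3; X_2+X_3)$. This is the inequality of
Kaimanovich and Vershik \cite{KV}:
\begin{equation}
\label{kv}
H(X_1+X_2+X_3) - H(X_1+X_2) \quad \leq \quad H(X_2+X_3) - H(X_2).
\end{equation}
Ruzsa's triangle inequality requires only that $X_3$ be independent of the
pair $(X_1,X_2)$. It reads
\begin{equation}
\label{ruzsa}
H(X_1 - X_2) + H(X_3) \quad \leq \quad H(X_1 - X_3) + H(X_3 - X_2).
\end{equation}
To see this, apply (\ref{submod}) to $(X_1,X_2)$ and $(X_1-X_3, X_3-X_2)$.
Each pair determines $X_1 - X_2$, and together they have entropy
$H(X_1,X_2) + H(X_3)$.

Our last inequality says that the information content of a long independent
sum is concentrated.

\begin{prop}
\label{variance}
Let $(X_1,Y_1),\ldots,(X_k,Y_k)$ be independent pairs. Suppose that $X_i$ lies
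in an abelian group and takes at most $q^\sigma$ values given $Y_i$, where
$\sigma \geq 1$. Let $p_Y$ be the probability mass function of
$X = X_1 + \cdots + X_k$ given $Y = (Y_1,\ldots,Y_k)$. Then the variance of
$\,-\log p_Y(X)$ is $O(k \sigma^2)$, with an absolute constant.
\end{prop}

\begin{proof}
First fix $Y$, and let $X'$ be obtained from $X$ by resampling one summand
$X_i$. Put $\Delta = \log p_Y(X) - \log p_Y(X')$. For each value $x$ of $X$
there are at most $q^{2\sigma}$ possible values $x'$ of $X'$, and the pair
$(x,x')$ has probability at most $p_Y(x')$. Hence, for $\lambda \geq 0$,
$$ \Pr[\, \Delta \geq 2\sigma + \lambda \,] \quad \leq \quad
\sum_x q^{2\sigma} \cdot q^{-2\sigma - \lambda}\, p_Y(x)
\quad = \quad q^{-\lambda}. $$
The pair $(X,X')$ is exchangeable, so the same bound holds for $-\Delta$. Thus
$\ee\, \Delta^2 = O(\sigma^2)$, and the Efron--Stein inequality bounds the
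conditional variance of $-\log p_Y(X)$ by $O(k\sigma^2)$.

The conditional mean is the entropy of $p_Y$. It lies between $h$ and
$h + \sigma$, where $h$ is the entropy of $X - X_i$ for the given value of
$Y$. Since $h$ does not depend on $Y_i$, changing $Y_i$ changes the
conditional mean by at most $\sigma$. A second application of the Efron--Stein
inequality bounds its variance by $k \sigma^2$. The total variance is the sum
of these two contributions.
\end{proof}

\end{document}
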